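\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Dynamics of the damped wave equation with arbitrarily fast growth in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
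\maketitle

\begin{abstract}
We study the weakly damped wave equation in a smooth, strictly convex, bounded planar domain. The defocusing nonlinearity may grow faster than any prescribed function, and in particular faster than the Trudinger--Moser rate $e^{u^2}$. We prove that the weak energy solutions, which are not known to be unique, have a global attractor in the strong energy topology. This attractor is compact and finite-dimensional in $H^2\times H^1$. The proof uses the backward regularity scheme developed for the quintic equation in three dimensions. The scheme requires global strong solutions for large data, which we construct in the presence of gliding rays and caustics.
\end{abstract}

\section{Introduction}
This paper deals with the long-time behaviour of the problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+\gamma u_t+Au+g(u)=h(x),\quad x\in\Omega,\\
u|_{\partial\Omega}=0,\\
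u(0)=u^0,\quad u_t(0)=u^1,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a bounded domain, $A=-\Delta$, $\gamma>0$ and $h\in L^2(\Omega)$.

In two dimensions the critical growth of $g$ is $e^{u^2}$, as dictated by the Trudinger--Moser inequality. In 2004, Ball \cite{ball} obtained a global attractor in the energy space under the subcritical condition $|g(u)|\le Ce^{o(u^2)}$. Exponential nonlinearities were also treated by Khanmamedov \cite{kh}, but with the strong damping $-\Delta u_t$. To our knowledge, the existence of a strong global attractor for \eqref{eq} has been open both at the critical growth and beyond it.

The Cauchy problem explains why. For $g(u)=ue^{u^2}$, global well-posedness below an energy threshold is due to Ibrahim, Majdoub and Masmoudi \cite{imm1} in the plane, and to Ibrahim and Jrad \cite{ij} in bounded domains. In 2013, Struwe \cite{struwe13} removed the threshold for smooth data in the plane. For faster growth, the solution map is discontinuous in $H^1\times L^2$, even on sets of bounded energy \cite{imm2}; see also \cite[Remark 2.4]{mm}.

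A milder obstruction arises for the quintic equation in three-dimensional domains. Zhou, Li, Zhu and Mei \cite{zlzm}, building on Zelik \cite{zelik} and on Kalantarov, Savostianov and Zelik \cite{ksz}, get round it as follows. They close the set of trajectories in the weak topology. Every complete trajectory of the closure dissipates only a finite amount of energy, so it is slow, and hence regular, in the distant past. Weak--strong uniqueness carries this regularity forward, and the energy method turns weak attraction into strong attraction. No estimate of a strong norm by the energy is needed. We use this idea to solve the attractor problem for \eqref{eq} under the following hypotheses.

\begin{assumption}\label{ass}
\textbf{($\Omega$)} The domain $\Omega$ is bounded, smooth and convex, and $\partial\Omega$ has positive curvature.

\textbf{(G)} $g\in C^2(\R)$, $g(0)=0$, and $g$ has a primitive $G\ge e$ with $G(s)\to\infty$ as $|s|\to\infty$. For some $s_0$, the function $\log G$ is convex on each of the half-lines $\pm s\ge s_0$. For some $m\ge1$,
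\begin{equation}\label{reg}
|g(s)|+|g'(s)|\le C\,G(s)(\log G(s))^m,\qquad s\in\R.
\end{equation}
\end{assumption}

\begin{remark}
Condition \eqref{reg} does not limit the growth of $G$. For large $|s|$ take $G(s)=e^{\Phi(|s|)}$, where $\Phi'=p(\Phi)$, $p\ge1$ is smooth and $0\le p'(\lambda)\le\lambda$. Then (G) holds with $m=4$, provided $\int^\infty d\lambda/p=\infty$. A stretch on which $p'=\lambda$ contributes a bounded amount to this integral, however long it is. Alternating such stretches with stretches on which $p$ is constant, we can make $\Phi$ outgrow any given continuous function.
\end{remark}

There are three difficulties.
\begin{enumerate}
\item Asymptotic compactness

Weak solutions are not known to be unique or to satisfy the energy equality, and $g(u)$ is merely integrable. Hence two weak solutions cannot be compared by the usual estimates.

\item Global regularity

The scheme of \cite{zlzm} needs regular solutions to stay regular. For the quintic equation this comes from \cite{blp}, whereas here it has to be proved. In the plane one can use the positivity and the explicit form of the fundamental solution. Both are lost in $\Omega$, where rays reflect arbitrarily often and form caustics in arbitrarily short times.

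\item Smoothness and finite-dimensionality

Our bound for strong solutions grows with time, so it does not by itself bound the attractor in $H^2\times H^1$.
\end{enumerate}

The results, and the steps that lead to them, are as follows.
\begin{enumerate}[I.]
\item All data in $(H^2\cap H^1_0)\times H^1_0$ generate global strong solutions. Looking backward from a point where $G(u)$ is large, we find a range of scales with little energy flux. On these scales $u$ has one sign, and a mean value inequality for the wave operator bounds $G(u)$. The recent past is controlled by the flux and the remote past by dispersion. An induction on the amplitude links the two estimates.
\item The class of weak solutions, which contains all solutions with the energy inequality, is closed in the weak topology. Its complete bounded trajectories form a weak attractor $\A$.
\item These trajectories are strong solutions. The set $\A$ attracts weak solutions in the strong energy topology, uniformly for bounded initial energy. It is compact and has finite fractal dimension in $H^2\times H^1$.
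\end{enumerate}

Several tools are borrowed. Estimating the influence of the past by the flux goes back to J\"orgens \cite{jorgens}; see also Tao \cite{tao}. The Morawetz multiplier with a constant subtracted, and the use of a small angular derivative, come from Struwe \cite{struwe13}. Its boundary term is handled as in \cite{blp}. The dispersive estimate is that of Ivanovici, Lascar, Lebeau and Planchon \cite{illp}. We also use the compactness argument of Strauss \cite{strauss}, the relative energy method of \cite{struwe06,mm}, and the energy method of Ball \cite{ball}.

Section 2 collects the linear estimates. Section 3 proves global regularity (Theorem \ref{global}), and Section 4 constructs the weak attractor (Theorem \ref{weakattr}). Section 5 contains the backward regularity (Theorem \ref{back}) and the main results, Theorems \ref{main1} and \ref{main2}. Section 6 gives examples and open questions.

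Below, $C$ and $c$ are positive constants, $X\lesssim Y$ means $X\le CY$, and $\mathcal Q$ is an increasing function.

\section{Preliminaries}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Set $\HH^s=D(A^{s/2})$, $\E=\HH^1\times L^2$, $\E^1=\HH^2\times\HH^1$, $\xi_u=(u,u_t)$ and $\partial=(\partial_t,\nabla)$. Space-time points are denoted by $z=(t,x)$. Unless stated otherwise, functions on $\Omega$ are extended by zero. A \emph{free wave} is a solution of $\psi_{tt}+A\psi=0$. The energy is
\[
E(\xi_u)=\tfrac12\|\xi_u\|_\E^2+\int_\Omega G(u)\,dx-\langle h,u\rangle .
\]

\subsection{The nonlinearity}
Choose $s_-<0<s_+$ of large modulus with $G(s_-)=G(s_+)$. Let $\Phi$ be the continuous function that equals $\log G$ outside $[s_-,s_+]$ and is constant inside. Then $\Phi$ is convex and $e^\Phi$ is comparable to $G$. Also $sg(s)>0$ outside $[s_-,s_+]$, and for some $\kappa>0$,
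\begin{equation}\label{g1}
|s|\lesssim\log G(s),\qquad g'\ge-\kappa,\qquad sg(s)/G(s)\to\infty\quad\text{as }|s|\to\infty.
\end{equation}
Moreover,
\begin{equation}\label{g2}
6G(s)-(s-\bar u)g(s)\le CG(\bar u)\qquad\text{for all }s,\bar u\in\R.
\end{equation}
For $s\in[s_-,s_+]$ the left side is at most $C(1+|\bar u|)$. For the other $s$, convexity of $\Phi$ bounds it by $e^{\Phi(\bar u)}e^r(6-r)\le e^{\Phi(\bar u)+5}$, where $r=\Phi(s)-\Phi(\bar u)$.

\subsection{Dispersive estimates}
Let $P_M=\varphi(\sqrt A/M)$, $M\in2^{\mathbb Z}$, be a smooth dyadic partition of the identity. The inequality $\|v\|_\infty^2\lesssim\|v\|\|v\|_{H^2}$ and elliptic regularity give
\begin{equation}\label{bern}
\|P_Mv\|_\infty+M^{-1}\|\nabla P_Mv\|_\infty\lesssim M\|P_Mv\|.
\end{equation}
Summing over $M$ yields the Brezis--Gallouet inequality
\begin{equation}\label{bg}
\|v\|_\infty^2\lesssim 1+\|v\|_{\HH^1}^2\log(2+\|v\|_{\HH^2}).
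\end{equation}
Likewise, if $\|\xi_v\|_\E\lesssim1$ and $\|\xi_v\|_{\E^1}\lesssim K$ on a time interval, then on that interval
\begin{equation}\label{hol}
|v(z)-v(z')|\lesssim\sum_M\min\{M|z-z'|,K/M\}\lesssim(K|z-z'|)^{1/2}.
\end{equation}

\begin{lemma}[\cite{illp}]\label{disp}
Assume \textup{($\Omega$)}. For every $\phi\in C_c^\infty(0,\infty)$ there are $C$ and $T_\Omega\in(0,1]$ such that
\[
\|\phi(\sqrt A/M)e^{it\sqrt A}\|_{L^1\to L^\infty}\le CM^2(1+M|t|)^{-1/4},\qquad |t|\le T_\Omega .
\]
\end{lemma}

The main theorem of \cite{illp}, in dimension two, is this bound for the kernel of $\phi(\sqrt A/M)\cos(t\sqrt A)$ with source point in a fixed neighbourhood of $\partial\Omega$. For the other source points and small $T_\Omega$, finite propagation speed reduces the bound to the Euclidean one. To pass to $e^{it\sqrt A}$, convolve in $t$ with a Schwartz function at scale $1/M$ that selects positive frequencies, and halve $T_\Omega$. The tails are handled by the bound $CM^2$, valid for all $t$. We use only finitely many $\phi$, and fix $T_\Omega$ accordingly.

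\begin{lemma}\label{count}
Let $\psi$ be a free wave with $\|\xi_\psi\|_\E\lesssim1$, let $J$ be an interval with $|J|\le T_\Omega$, and let $\delta>0$. Then $\{t\in J:\|P_M\psi(t)\|_\infty>\delta\}$ is covered by at most $C\delta^{-8}$ intervals of length $2/M$.
\end{lemma}
\begin{proof}
Take a maximal $M^{-1}$-separated subset $t_1,\dots,t_n$ of this set, and points $x_j$ with $|P_M\psi(t_j,x_j)|>\delta$. We have $P_M\psi(t_j,x_j)=\operatorname{Re}\langle f,f_j\rangle$, where $\|f\|\lesssim1$ and $f_j=e^{-it_j\sqrt A}A^{-1/2}P_M\delta_{x_j}$. By Lemma \ref{disp}, $|\langle f_j,f_k\rangle|\lesssim(1+M|t_j-t_k|)^{-1/4}$. Schur's test gives $n\delta^2\lesssim n^{3/4}$.
\end{proof}

\subsection{The fundamental solution in the plane}
Let $\KK(t,x)=(2\pi)^{-1}(t^2-|x|^2)^{-1/2}\mathbf 1_{t>|x|}$. Fix $\zeta=(t,x)$ with $t>|x|$, and $\mathbf e=(1,y)$ with $|y|\le1/2$. The polynomial $\ell\mapsto(t-\ell)^2-|x-\ell y|^2$ has roots $0<a\le t\le b$, and
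\begin{equation}\label{roots}
\KK(\zeta-\ell\mathbf e)=\frac{\mathbf 1_{\ell<a}}{2\pi\sqrt{(1-|y|^2)(a-\ell)(b-\ell)}}.
\end{equation}
From $t-a=|x-ay|$, $b-t=|x-by|$ and the convexity of the norm we get
\begin{equation}\label{ab}
\tfrac23(t-|x|)\le a\le2(t-|x|),\qquad b\le4t,\qquad |x-ty|\le b-a.
\end{equation}

\begin{lemma}\label{flat}
Let $F$ be bounded, with compact support in $\{t\le s\}$. Assume that
\[
\int_{\R^2}|F(\bar t-|x-\bar x|,x)|\,dx\le B\qquad\text{for all }(\bar t,\bar x).
\]
If $d>0$ and $z,z'$ have times at least $s+d$, then $|\KK*F(z)-\KK*F(z')|\lesssim B(|z-z'|/d)^{1/2}$.
\end{lemma}
\begin{proof}
By comparing both points with $z+(4|z-z'|,0)$, we may assume $z'=z-\ell\mathbf e$ with $\ell>0$ and $\mathbf e$ as above. Write the integration variable as $z-\zeta$, with $\zeta=a\mathbf e+(|x'|,x')$. The Jacobian of $(a,x')\mapsto\zeta$ is at most $3/2$. Each level set of $a$ is a backward light cone, and $b\ge d+\ell$ on the support of $F$. By \eqref{roots}, the difference is at most a constant times
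\[
Bd^{-1/2}\Big(\int_0^{2\ell}\big(a^{-1/2}+|a-\ell|^{-1/2}\big)da+\int_{2\ell}^\infty\ell a^{-3/2}da\Big)\lesssim B(\ell/d)^{1/2}.\qedhere
\]
\end{proof}

Fix an even function $0\le\chi\in C_c^\infty(\{|y|<1/2\})$ with integral one, and put
\[
\MM_\ell v(z)=\int v(z-\ell(1,y))\chi(y)\,dy .
\]

\begin{lemma}[Mean value inequality]\label{mean}
There is $\beta\in(0,1/4]$ with the following property. For $\tau>0$ let $d\pi_\tau=\beta\tau^\beta\ell^{-1-\beta}d\ell$, a probability measure on $(\tau,\infty)$. If $V=\KK*F$ with $F\ge0$, then $\int_\tau^\infty\MM_\ell V\,d\pi_\tau(\ell)\le V$.
\end{lemma}
\begin{proof}
It suffices to treat $V=\KK$ at a point $\zeta=(t,x)$ with $t>|x|$. Put
\[
\rho(y)=\KK(\zeta)^{-1}\int_\tau^\infty\KK(\zeta-\ell(1,y))\,d\pi_\tau(\ell).
\]
If $a\le\tau$, then $\rho(y)=0$. If $a>\tau$, then \eqref{roots} gives
\[
\rho(y)=1-\Big(\frac\tau a\Big)^\beta+\beta\Big(\frac\tau a\Big)^\beta\int_{\tau/a}^1\Big(\frac1{\sqrt{(1-r)(1-ra/b)}}-1\Big)\frac{dr}{r^{1+\beta}} .
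\]
The integral is at most $C(1+|\log(1-a/b)|)$, uniformly for $\beta\le1/4$. Let $p=\min\{1,\tau/(t-|x|)\}^\beta$. By \eqref{ab}, in both cases
\[
\rho(y)\le1-p/2+C\beta p\big(1+\big|\log|y-x/t|\big|\big).
\]
Hence $\int\rho\chi\,dy\le1$ if $\beta$ is small.
\end{proof}

\section{Strong solutions}
A \emph{strong solution} is a solution with $\xi_u$ continuous in $\E^1$. The map $g:\HH^2\to\HH^1$ is Lipschitz on bounded sets. So strong solutions exist locally, are unique, and continue as long as their $\E^1$ norm stays bounded. They satisfy $\frac d{dt}E(\xi_u)=-\gamma\|u_t\|^2$.

In this section $u$ is a strong solution with energy at most $E_0$, and $\eta\in(0,10^{-3}]$ is fixed. Constants may depend on $E_0$, $\eta$ and the equation, but not otherwise on $u$.

Let $J$ be a compact interval of existence with $|J|\le1$. For a $1$-Lipschitz function $\theta:\Omega\to J$, put $v(x)=u(\theta(x),x)$. Then
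\begin{equation}\label{flux}
\int_\Omega\big(|\nabla v|^2+G(v)\big)dx\lesssim1,\qquad\int_J\int_{\partial\Omega}|\partial_{\mathbf n}u|^2\lesssim1 .
\end{equation}
For the first bound, integrate the local energy identity below the graph of $\theta$. The flux density is $\frac12|\nabla v|^2+\frac12(1-|\nabla\theta|^2)u_t^2+G(v)$. For the second, use the multiplier $\mathbf q\cdot\nabla u$, where $\mathbf q$ is a smooth extension of the outer normal $\mathbf n$. These computations are legitimate because $u$ is $H^2$ in space-time.

Define
\[
\mu(t)=\max_xG(u(t,x))^{1/2},\qquad K(t)=2+\|\xi_u(t)\|_{\E^1}.
\]
By \eqref{reg} and \eqref{hol}, $G(u)\gtrsim\mu^2$ within distance $K^{-1}(\log\mu)^{-2m}$ of a maximum point. Since $\int G(u)\lesssim1$, this gives
\begin{equation}\label{muK}
\mu(t)\lesssim K(t)(\log\mu(t))^{2m}.
\end{equation}
With each large number $N$ we associate
\[
L=(\log N)^{m+1},\qquad R=N^{-1+2\eta}.
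\]
If $\mu\le N$ on $J=[t_0,t_1]$, then $|u|\le L$ and $|g(u)|+|g'(u)|\le LG(u)$ there. Consequently
\begin{equation}\label{src}
\|g(u)\|_{L^1}\lesssim L,\qquad\|g(u)\|_{\HH^1}\lesssim L\mu^2,\qquad K(t)\lesssim K(t_0)+L\int_{t_0}^t\mu^2 .
\end{equation}
We call $J$ \emph{$N$-admissible} if $|J|\le T_\Omega$, $\mu\le N$ on $J$, and $\int_J\mu\le N^{5\eta}$.

\subsection{Influence of the past}
Let $J=[t_0,t_1]$ be $N$-admissible. Put $\omega(t)=e^{\gamma(t-t_1)/2}$, $F=\omega g(u)$ and $U(t)=A^{-1/2}\sin(t\sqrt A)$. For $s\le t$ in $J$ define
\[
V_s(t)=\int_s^tU(t-r)F(r)\,dr,\qquad W_s(t)=\int_{t_0}^sU(t-r)F(r)\,dr .
\]
Let $\psi_s$ be the free wave with data $(u(s),u_t(s)+\frac\gamma2u(s))$ at time $s$. Since $(\partial_t^2+A)(\omega u)=\omega(h+\gamma^2u/4)-F$, we have
\begin{equation}\label{duh}
\omega u=\omega(s)\psi_s+\vartheta_s-V_s,\qquad\text{where }\|\xi_{\vartheta_s}\|_{\E^1}\lesssim1 .
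\end{equation}
From \eqref{duh} and \eqref{src},
\begin{equation}\label{Vb}
\|\xi_{V_s}\|_\E\lesssim1,\qquad\|\xi_{V_s}\|_{\E^1}\lesssim N^{1+6\eta}.
\end{equation}

\begin{lemma}\label{past}
Let $s\in J$ and $d>0$. Let $z,z'$ have times in $[\max\{s+d,t_1-R\},t_1]$, with $|z-z'|\le4R$. Then
\[
|W_s(z)-W_s(z')|\lesssim L(|z-z'|/d)^{1/2}+N^{-\eta}.
\]
\end{lemma}
\begin{proof}
Since $W_s$ vanishes on $\partial\Omega$, we may assume $x,x'\in\overline\Omega$. Put $R_1=N^{-1+60\eta}$. Split $W_s=W^{\rm far}+W^{\rm near}$ according to whether $r<t_1-R_1$ or not. Each part solves the Dirichlet wave equation with zero initial data and a time cut-off of $F$ as source. By linearity, each obeys \eqref{Vb}.

\textbf{Step 1: the remote past.} By \eqref{bern}, the frequencies $M\le N^{1-4\eta}$ contribute $O(RN^{1-4\eta})=O(N^{-2\eta})$ to the difference of $W^{\rm far}$. For $t-r\ge R_1/2$, Lemma \ref{disp}, \eqref{bern} and \eqref{src} give
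\[
\|P_MU(t-r)F(r)\|_\infty\lesssim L\min\{M(MR_1)^{-1/4},\ \mu(r)^2/M\}\le L\mu(r)(MR_1)^{-1/8}.
\]
Integrate in $r$ and sum over $M>N^{1-4\eta}$. The result is $O(LN^{5\eta-7\eta})=O(N^{-\eta})$.

\textbf{Step 2: the recent past.} Write $W=W^{\rm near}$, and let $F$ now denote its source. If $\operatorname{dist}(x,\partial\Omega)\ge10R_1$, then $W=\KK*F$ at $z$ and $z'$. By \eqref{flux}, Lemma \ref{flat} applies with $B\lesssim L$.

Otherwise, centre the coordinates at the boundary point nearest to $x$. Locally $\Omega=\{x_2>\phi(x_1)\}$, with $\phi(0)=\phi'(0)=0$. Use the variables $y=(x_1,x_2-\phi(x_1))$ in the disc $|y|\le100R_1$, where $|\phi'|\lesssim R_1$, and extend $W$ and $F$ oddly in $y_2$. Choose $c_1=1+O(R_1)$ so that $x\mapsto y$ is $c_1$-Lipschitz there. In this disc,
\[
(\partial_t^2-c_1^2\Delta_y)W=F+\varrho,\qquad\|\varrho(t)\|_{L^2}\lesssim R_1\|W\|_{\HH^2}+\|W\|_{\HH^1}\lesssim N^{66\eta}.
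\]
Cut $F$ and $\varrho$ off outside the disc, and let $\KK_1$ be the fundamental solution with speed $c_1$. For $|y|\le50R_1$ we have $W=\KK_1*F+\KK_1*\varrho$.

In the variable $x$, each of the halves $\pm y_2>0$ of a backward cone of speed $c_1$ is a $1$-Lipschitz graph. It extends to such a graph over $\Omega$. Hence \eqref{flux} and Lemma \ref{flat} give the required estimate for $\KK_1*F$, and also for its mollifications in $y$.

Now mollify with $\chi$ at scale $\rho=N^{-3/2}$. Since $\chi$ is even, this changes $W$ pointwise by $O(\rho\|W\|_{\HH^2})=O(N^{-1/2+6\eta})$. The mollification of $\KK_1*\varrho$ is bounded by
\[
C\rho^{-1}\|\KK_1*\varrho(t)\|_{L^2}\lesssim\rho^{-1}R_1^2N^{66\eta}=N^{-1/2+186\eta}.
\]
Both errors are $O(N^{-\eta})$.
\end{proof}

\subsection{Non-concentration}
\begin{proposition}\label{noconc}
Let $N$ be sufficiently large, and let $J=[t_0,t_1]$ be $N$-admissible with $|J|\ge R$. Assume that
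\begin{equation}\label{calm}
|\psi_{t_0}(z)-\psi_{t_0}(z')|\le L^{-1}\quad\text{for }z,z'\in[t_1-R,t_1]\times\R^2,\ |z-z'|\le4R.
\end{equation}
Then $\mu(t_1)\le N^{1-\eta}$.
\end{proposition}
\begin{proof}
Suppose that $G(u(t_1,x_1))>N^{2-2\eta}$. Move $(t_1,x_1)$ to the origin and reverse time. The past of this point becomes $\CC=\{|x|\le t\}$, and $\MM_\ell$ now averages over the points $z+\ell(1,y)$. The function $V_s$ is defined for $t\le s$ and has zero Cauchy data at $t=s$. The equation reads $u_{tt}-\Delta u+g(u)=f$ in $\Omega$, with $\|f(t)\|\lesssim1$.

By \eqref{duh}, $u+V_s$ is the sum of $\omega(t_0)\psi_{t_0}$, $\vartheta_{t_0}$, $-W_s$ and $(1-\omega)u=O(RL)$. Thus \eqref{calm}, \eqref{hol} and Lemma \ref{past} give, for $s\le R$ and $z,z'\in\CC\cap\{t\le s-d\}$,
\begin{equation}\label{A}
|(u+V_s)(z)-(u+V_s)(z')|\lesssim L(|z-z'|/d)^{1/2}+L^{-1}.
\end{equation}
We also have
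\begin{equation}\label{B}
|V_s(z)|\lesssim N^{-1}+L\min\Big\{1,\ (s-t)^2\sup_{(z+\CC)\cap\{t'\le s\}}|F|\Big\}.
\end{equation}
Indeed, $V_s(z)=\MM_\ell V_s(z)+O(N^{-1})$ for $\ell\le N^{-6}$, by \eqref{hol} and \eqref{Vb}, while $\MM_{s-t}V_s(z)=0$. In between,
\[
|\partial_\ell\MM_\ell V_s(z)|\lesssim\ell^{-1}\|\partial V_s(t+\ell)\|_{L^2(B(x,\ell))}.
\]
This norm is $O(1)$ by \eqref{Vb}. It is also $O((s-t)^2\sup|F|)$, by the energy inequality in $z+\CC$. Integration in $\ell$ proves \eqref{B}.

Fix an integer $k>2/\beta$, and put $\eps=(\log N)^{-1/2}$.

\textbf{Step 1: scales with little flux.} Let $v(x)=u(|x|,x)$ and $d_0=\operatorname{dist}(0,\partial\Omega)$. The range $[N^{-1+3\eta/2},R]$ contains at least $c\log N/\log L$ disjoint intervals $[\sigma,2T]$ with $\sigma=TL^{-k-8}$. By \eqref{flux}, one of them does not contain $d_0$ and satisfies
\[
\mathcal F:=\int_{\sigma<|x|<2T}\big(|\nabla v|^2+G(v)\big)dx\lesssim\frac{\log L}{\log N}.
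\]
We claim that, for $TL^{-k-7}\le t\le T$,
\begin{equation}\label{quiet}
Q(t):=\int_{|x|<t}\Big(\Big|u_t+\frac rtu_r\Big|^2+\Big(1-\frac{r^2}{t^2}\Big)u_r^2+\frac{u_\theta^2}{r^2}\Big)dx\le\eps ,
\end{equation}
where $(r,\theta)$ are polar coordinates.

Choose a circle with radius in $[T,2T]$ on which $\oint(|\nabla v|^2+G(v))\le\mathcal F/T$. If $d_0>2T$, let $\bar u$ be a value of $v$ on this circle that minimizes $G$. If $d_0<\sigma$, the circle leaves $\Omega$, so $v$ vanishes somewhere on it; in this case let $\bar u=0$. In both cases $T^2G(\bar u)\lesssim\mathcal F+T^2$, and $|v-\bar u|^2\lesssim\mathcal F$ on the circle. Integrating $v_r$ along rays and then using Poincar\'e's inequality, we obtain for $\sigma\le t\le T$
\begin{equation}\label{poi}
\oint_{|x|=t}(v-\bar u)^2\lesssim t\mathcal F\log L,\qquad\int_{|x|<t}(u-\bar u)^2dx\lesssim t^2 .
\end{equation}
Put $\Lambda=tu_t+x\cdot\nabla u+\frac12(u-\bar u)$ and
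\begin{align*}
X^0&=t\big(\tfrac12|\partial u|^2+G(u)\big)+u_t\,x\cdot\nabla u+\tfrac12(u-\bar u)u_t,\\
X&=\Lambda\nabla u+x\big(\tfrac12u_t^2-\tfrac12|\nabla u|^2-G(u)\big).
\end{align*}
Away from $\partial\Omega$, a direct computation and \eqref{g2} give
\[
\partial_tX^0-\operatorname{div}X=3G(u)-\tfrac12(u-\bar u)g(u)+f\Lambda\le CG(\bar u)+f\Lambda .
\]
Integrate over the part of $\CC$ between the times $\sigma$ and $t$. By \eqref{poi}, the contributions are as follows.
\begin{itemize}
\item The right side gives $O(t^3G(\bar u)+t^2)$.
\item The disc at time $\sigma$ gives $O(\sigma)$.
\item On the lateral surface, $X^0+X\cdot x/r=rv_r^2+\frac12(v-\bar u)v_r$. This gives $O(t\mathcal F\log L)$.
\item If $d_0<\sigma$, there is a term $\frac12\iint(x\cdot\mathbf n)|\partial_{\mathbf n}u|^2$ on $\partial\Omega$. There $|x\cdot\mathbf n|\lesssim d_0+t^2$, so this term is $O(\sigma+t^2)$ by \eqref{flux}.
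\end{itemize}
On the disc at time $t$, write $u_t=(u_t+\frac rtu_r)-\frac rtu_r$ in the last term of $X^0$ and integrate by parts. This gives
\[
\int_{|x|<t}X^0\,dx+\frac14\oint_{|x|=t}(v-\bar u)^2\ge\frac t2Q(t)+\frac12\int_{|x|<t}\Big((u-\bar u)\Big(u_t+\frac rtu_r\Big)+\frac{(u-\bar u)^2}t\Big)dx\ge\frac t4Q(t).
\]
Hence $Q(t)\lesssim\sigma/t+\mathcal F\log L+T$, which proves \eqref{quiet}.

\textbf{Step 2: the averages vary slowly.} We claim that
\begin{equation}\label{slow}
|\nabla_{t,x,\ell}\MM_\ell u(z)|\lesssim\eps^{1/8}/\ell\qquad\text{if }z\in\CC\text{ and }TL^{-k-7}\le t+\ell\le T.
\end{equation}
Fix a time $t$ at which \eqref{quiet} holds. It suffices to prove $|\int\phi\,\partial u\,dx|\lesssim\eps^{1/8}$ when $\phi$ is supported in a disc of radius $\ell$ inside $\{|x|\le t\}$ and $|\phi|+\ell|\nabla\phi|\lesssim1/\ell$. By \eqref{quiet}, only the integral $\int\phi\,u_r\,dx$ matters; the bounded factors $r/t$ and $x_j/r$ are absorbed in $\phi$.

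If $\ell\ge\eps^{1/4}t$, split the integral at $t-r=\eps^{1/2}t$. The inner part is $O(\eps^{1/4})$ by \eqref{quiet}. On the outer part $\phi$ has $L^2$ norm $O((\eps^{1/2}t/\ell)^{1/2})=O(\eps^{1/8})$. If $\phi$ is supported in $\{r\le3t/4\}$, then \eqref{quiet} gives $O(\eps^{1/2})$.

In the remaining case $\ell<\eps^{1/4}t$, and $r>t/2$ on the support of $\phi$. Let $\phi_\alpha$ be $\phi$ rotated about the origin by the angle $\alpha$, and put $I(\alpha)=\int\phi_\alpha u_r\,dx$. Integration by parts gives
\[
|I'(\alpha)|=\Big|\int\partial_r(r\phi_\alpha)\,\frac{u_\theta}r\,dx\Big|\lesssim\eps^{1/2}t/\ell .
\]
So $I$ varies by $O(\eps^{1/4})$ on $0\le\alpha\le\eps^{-1/4}\ell/t$. The average of $\phi_\alpha$ over this range is $O(\eps^{1/4}/\ell)$ in $L^\infty$ and $O(\ell)$ in $L^1$, hence $O(\eps^{1/8})$ in $L^2$. Thus $|I(0)|\lesssim\eps^{1/8}$, and \eqref{slow} follows.

\textbf{Step 3: a cone on which $u$ has one sign.} Let $t_*$ be the largest $t\in[0,T]$ such that
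\[
(T-t)^2\max_{|x|\le t}G(u(t,x))\ge L^{2k}.
\]
It exists because the left side is at least $N^\eta$ at $t=0$. Let $z_*=(t_*,x_*)$ realize the maximum, and put $d=(T-t_*)/2$. Then
\begin{equation}\label{pick}
G(u(z_*))=\frac{L^{2k}}{4d^2},\qquad G(u)\le\frac{L^{2k}}{d^2}\quad\text{on }\CC\cap\{t_*\le t\le t_*+d\}.
\end{equation}
Let $\Gamma=(z_*+\CC)\cap\{t\le t_*+d/2\}$ and $\ell_0=dL^{-k-6}$. For $z=(t,x)\in\Gamma$, apply \eqref{A} and \eqref{B} with $s=t+dL^{-k-2}$. By \eqref{pick},
\[
|u(z)-\MM_{\ell_0}u(z)|\lesssim L^{-1}.
\]
Since $t_*+\ell_0\ge TL^{-k-7}$, the bound \eqref{slow} holds for $z\in\Gamma$ and $\ell_0\le\ell\le d/2$. Increase $\ell$ from $\ell_0$ to $d/2$, move $z$ to $z_*$, and decrease $\ell$ again. This gives
\[
|u(z)-u(z_*)|\lesssim L^{-1}+\eps^{1/8}\log L,\qquad z\in\Gamma,
\]
and the right side tends to $0$ as $N\to\infty$. On the other hand $|u(z_*)|\to\infty$, because $G(u(z_*))\ge R^{-2}$. Hence $u>s_+$ on all of $\Gamma$, or $u<s_-$ on all of $\Gamma$. The two cases are symmetric, and we consider the first.

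\textbf{Step 4: the contradiction.} Since $u$ vanishes outside $\Omega$, the cone $\Gamma$ does not meet the boundary. Take $s=t_*+d/2$. In $\Gamma$, the function $V_s$ is the Euclidean solution with source $F\mathbf 1_\Gamma\ge0$. Let $\tau=dL^{-2/\beta}$. Lemma \ref{mean} and \eqref{B} give
\[
\int_\tau^{d/4}\big(\MM_\ell V_s-V_s\big)(z_*)\,d\pi_\tau\le(4\tau/d)^\beta V_s(z_*)\lesssim L^{-1}.
\]
Combining this with \eqref{A}, we find
\[
\int_\tau^{d/4}\big(u-\MM_\ell u\big)(z_*)\,d\pi_\tau\le CL\int_\tau^{d/4}(\ell/d)^{1/2}d\pi_\tau+CL^{-1}\le CL^{-1}.
\]
So $u(z_*)\le\MM_\ell u(z_*)+C/L$ for some $\ell\in[\tau,d/4]$. We have $0\le\Phi'\le L$ on $(s_+,u(z_*)]$, and $G$ is convex and increasing on $[s_+,\infty)$. By Jensen's inequality,
\[
G(u(z_*))\lesssim G(\MM_\ell u(z_*))\le\MM_\ell[G(u)](z_*)\lesssim\tau^{-2}=L^{4/\beta}d^{-2}.
\]
Since $2k>4/\beta$, this contradicts \eqref{pick}.
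\end{proof}

\subsection{Well-posedness}
\begin{theorem}\label{global}
Let Assumption \ref{ass} hold. Every initial datum in $\E^1$ generates a unique global strong solution of \eqref{eq}. If its energy is at most $E_0$, then for every $\alpha>0$,
\begin{equation}\label{growth}
\log K(t)\le C(\alpha,E_0)\,e^{\alpha t}\log K(0),\qquad t\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $u$ be a strong solution on $[0,T]$ with $T\le T_\Omega$. Put $\nu=\max\{\nu_0,K(0)^{1/(1-3\eta)}\}$, where $\nu_0$ is a large constant. By \eqref{muK}, $\mu(0)<\nu$. Let $[0,T']$ be the largest initial subinterval on which $\mu\le\nu$. By \eqref{src}, $K\le\nu^3$ there.

\textbf{Step 1.} We claim that for $1\le N\le\nu$ and every interval $J\subset[0,T']$,
\begin{equation}\label{ind}
|J|\le\nu^{-\eta}\ \text{ and }\ \sup_J\mu\le N\qquad\Longrightarrow\qquad\int_J\mu\le N^{3\eta}.
\end{equation}
This is trivial for $N\le\nu^\eta$. So it suffices to deduce it for $N>\nu^\eta$ from its validity for $N^{1-\eta}$. If it fails for $N$, shrink $J$ until $\int_J\mu=N^{3\eta}$. Let $t_0$ be the left end of $J$. Then every interval $[t_0,t_1]\subset J$ is $N$-admissible.

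We count the times $t_1$ for which \eqref{calm} fails. By \eqref{bern}, the frequencies $M\le(RL^2)^{-1}$ contribute $O(L^{-2})$ to its left side, and the frequencies $M\ge\nu^4$ contribute $O(\nu^{-1})$. There are $O(\log\nu)$ other frequencies. Apply Lemma \ref{count} to each of them with $\delta=L^{-1}(\log\nu)^{-2}$. It follows that \eqref{calm} holds for all $t_1\in J$ with $t_1\ge t_0+R$, except in at most $(\log\nu)^C$ intervals of length $R$.

By Proposition \ref{noconc}, the set $\{t\in J:\mu(t)>N^{1-\eta}\}$ is covered by $n\le(\log\nu)^C$ intervals of length $R$. The rest of $J$ consists of at most $n+1$ intervals, and the induction hypothesis applies to each. Hence
\[
N^{3\eta}\le nN^{2\eta}+(n+1)N^{3\eta(1-\eta)}.
\]
This is impossible for $N>\nu^\eta$ and large $\nu_0$, and \eqref{ind} is proved.

\textbf{Step 2.} Take $N=\nu$. Subdividing $[0,T']$ and using \eqref{ind}, we get $\int_0^{T'}\mu\le2\nu^{4\eta}$. So $[0,T']$ is $\nu$-admissible. Note that $K(0)R\le\nu^{-\eta}$.

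If $T'\ge R$, then \eqref{calm} holds on $[0,T']$ by \eqref{hol}, and Proposition \ref{noconc} gives $\mu(T')<\nu$. If $T'<R$, then \eqref{muK} and \eqref{src} give $K(t)\lesssim K(0)+L^5\int_0^tK^2$. By continuity $K(t)\lesssim K(0)$ on $[0,T']$, and again $\mu(T')<\nu$ by \eqref{muK}.

Thus $T'=T$, and \eqref{src} yields
\[
K(t)\lesssim\nu^{1+6\eta}\lesssim K(0)^{1+10\eta},\qquad0\le t\le T .
\]
The constants depend only on $E_0$ and $\eta$, and $T_\Omega$ depends on neither. Iterating this estimate gives global existence. Taking $\eta$ small in terms of $\alpha T_\Omega$ gives \eqref{growth}.
\end{proof}

We denote the semigroup of strong solutions by $S(t):\E^1\to\E^1$.

\section{Weak attractors}
\subsection{Weak solutions and dissipativity}
A weak limit of solutions may lose energy. As is customary for dissipative solutions in fluid mechanics, we record the loss in a separate variable.

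\begin{definition}\label{weak}
Let $I=[t_0,\infty)$ or $I=\R$. A \emph{weak solution} on $I$ is a pair $(u,\en)$ with the following properties.
\begin{enumerate}[(i)]
\item $\xi_u:I\to\E$ is weakly continuous, $g(u)\in L^1_{\rm loc}(I;L^1(\Omega))$, and the equation in \eqref{eq} holds in distributions.
\item $\en:I\to\R$ is bounded and nonincreasing, and $D(t):=\en(t)-E(\xi_u(t))\ge0$ for all $t\in I$.
\item In the sense of distributions,
\begin{equation}\label{ei}
\en'+\gamma\|u_t\|^2+\gamma D\le0 .
\end{equation}
\end{enumerate}
A weak solution on $\R$ is called a \emph{complete trajectory}.
\end{definition}

In particular, every finite energy solution on $[t_0,\infty)$ in the sense of (i) that satisfies
\[
E(\xi_u(t))+\gamma\int_s^t\|u_t\|^2\le E(\xi_u(s)),\qquad s\le t,
\]
is a weak solution with $D=0$. No approximation procedure is prescribed.

By approximation, the equation may be tested with bounded space-time $H^1_0$ functions that have compact support in time. Test it with a time cut-off multiplied by the truncation of $u$ at height $j$, and let $j\to\infty$. Monotone convergence gives $ug(u)\in L^1_{\rm loc}(I;L^1)$ and
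\begin{equation}\label{vir}
\frac d{dt}\Big(\langle u_t,u\rangle+\frac\gamma2\|u\|^2\Big)=\|u_t\|^2-\|\nabla u\|^2-\int_\Omega ug(u)\,dx+\langle h,u\rangle .
\end{equation}
This argument uses only (i). It follows that
\begin{equation}\label{ug}
\int_t^{t+1}\!\!\int_\Omega|ug(u)|\le\mathcal Q(\sup\en).
\end{equation}

\begin{lemma}\label{diss}
There is a constant $E_*$ such that every weak solution satisfies
\[
\en(t)\le C(1+|\en(s)|)e^{-c(t-s)}+E_*,\qquad s\le t.
\]
In particular, $\en\le E_*$ on complete trajectories.
\end{lemma}
\begin{proof}
Put $Y=\en+\eps(\langle u_t,u\rangle+\frac\gamma2\|u\|^2)$ with $\eps>0$ small. After adding a constant, both $Y$ and $\en$ are comparable to $1+\|\xi_u\|_\E^2+\int G(u)+D$. By \eqref{g1}, $sg(s)\ge G(s)-C$. So \eqref{ei} and \eqref{vir} give $Y'+cY\le C$.
\end{proof}

\subsection{Properties of weak attractors}
\begin{lemma}\label{closed}
Let $(u_n,\en_n)$ be weak solutions on $[t_n,\infty)$ with $\en_n$ uniformly bounded. Assume that either $t_n\equiv t_0$ or $t_n\to-\infty$. Then there is a weak solution $(u,\en)$ on the limiting interval such that, along a subsequence, $\xi_{u_n}(t)\rightharpoonup\xi_u(t)$ in $\E$ and $\en_n(t)\to\en(t)$ for every $t$.
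\end{lemma}
\begin{proof}
By \eqref{ug} and \eqref{g1}, the functions $g(u_n)$ and $G(u_n)$ are equi-integrable on bounded time intervals. The equation then shows that $\xi_{u_n}$ is equicontinuous in the weak topology. The theorems of Arzel\`a--Ascoli and Helly give the stated convergence, and we may assume $u_n\to u$ almost everywhere.

By Vitali's theorem, $g(u_n)\to g(u)$ and $G(u_n)\to G(u)$ in $L^1_{\rm loc}(L^1)$. This proves (i), and (ii) follows by lower semicontinuity. By \eqref{vir}, the inequality \eqref{ei} is equivalent to
\[
\en'+\gamma\en+\frac\gamma2\frac d{dt}\Big(\langle u_t,u\rangle+\frac\gamma2\|u\|^2\Big)+\gamma\int_\Omega\Big(\frac12ug(u)-G(u)+\frac12hu\Big)dx\le0 .
\]
We pass to the limit in this form, using Fatou's lemma for $ug(u)$.
\end{proof}

\begin{theorem}\label{weakattr}
Let Assumption \ref{ass} hold. For every $\xi\in\E$ with $E(\xi)<\infty$ there is a weak solution on $[0,\infty)$ with $\xi_u(0)=\xi$ and $\en(0)=E(\xi)$. The set
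\[
\A=\{\xi_u(0):(u,\en)\text{ is a complete trajectory}\}
\]
is nonempty and weakly compact in $\E$. It attracts weak solutions in the weak topology, uniformly for bounded $\en(0)$.
\end{theorem}
\begin{proof}
By truncation and smoothing, choose $\xi_n\in\E^1$ with $\xi_n\to\xi$ in $\E$ and $E(\xi_n)\to E(\xi)$. Apply Lemma \ref{closed} to the strong solutions $S(t)\xi_n$. The other assertions follow by applying Lemmas \ref{diss} and \ref{closed} to time translates.
\end{proof}

\section{Strong attractors}
From now on, constants depend only on the equation unless stated otherwise. Let $P$ be the spectral projector of $A$ onto the eigenvalues not exceeding $2\kappa$. Then
\begin{equation}\label{P}
\kappa\|w\|^2\le\kappa\|Pw\|^2+\tfrac12\|\nabla w\|^2 .
\end{equation}
We call a function $v$ \emph{regular} if both $\xi_v$ and $\xi_{v_t}$ are continuous in $\E^1$.

\subsection{Backward asymptotic regularity}
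\begin{lemma}\label{rel}
Let $(u,\en)$ be a weak solution with $\en\le E_*$. Let $v$ be regular on $[s,s']$ with $\|\xi_v\|_{\E^1}\le B$. Put $Z=u-v$ and $\varrho=v_{tt}+\gamma v_t+Av+g(v)-h$.
\begin{enumerate}[\rm(a)]
\item If $\varrho=\kappa PZ$ and $\sup_t\|v_t\|_\infty$ is small enough in terms of $B$, then
\[
D(t)+\|\xi_Z(t)\|_\E^2\le C_Be^{-c(t-s)}\qquad\text{on }[s,s'].
\]
\item If $\varrho=0$, $\xi_Z(s)=0$ and $D(s)=0$, then $Z=0$ and $D=0$ on $[s,s']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the relative energy
\[
\mathcal R=D+\tfrac12\|\xi_Z\|_\E^2+\int_\Omega\big(G(u)-G(v)-g(v)Z\big)dx .
\]
The difference $\mathcal R-\en$ is affine in $\xi_u$. Testing the equation for $u$ with the bounded function $v_t$ shows that this difference is absolutely continuous, and gives its derivative. Adding \eqref{ei}, we obtain
\[
\mathcal R'+\gamma\|Z_t\|^2+\gamma D\le-\langle\varrho,Z_t\rangle+\int_\Omega\big(g(u)-g(v)-g'(v)Z\big)v_t\,dx .
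\]
As in \eqref{vir}, we also have
\[
\frac d{dt}\Big(\langle Z_t,Z\rangle+\frac\gamma2\|Z\|^2\Big)=\|Z_t\|^2-\|\nabla Z\|^2-\int_\Omega(g(u)-g(v))Z\,dx-\langle\varrho,Z\rangle .
\]
Put $\Theta=(g(u)-g(v))Z+\kappa Z^2$. Since $g'\ge-\kappa$,
\[
0\le G(u)-G(v)-g(v)Z+\tfrac\kappa2Z^2\le\Theta .
\]
Moreover, for every $\alpha>0$,
\[
|g(u)-g(v)-g'(v)Z|\le\alpha\Theta+C_{\alpha,B}Z^2 .
\]
This follows from Taylor's formula when $|Z|\le1/\alpha$, and from $|g(u)-g(v)+\kappa Z|=\Theta/|Z|$ otherwise.

For a small fixed $\eps>0$ define
\[
Y=\mathcal R+\tfrac\kappa2\|PZ\|^2+\eps\big(\langle Z_t,Z\rangle+\tfrac\gamma2\|Z\|^2\big).
\]
By \eqref{P},
\[
D+\|\xi_Z\|_\E^2\lesssim Y\lesssim D+\|\xi_Z\|_\E^2+\int_\Omega\Theta\,dx .
\]
In case (a), the relations above give
\[
Y'+c\Big(D+\|\xi_Z\|_\E^2+\int_\Omega\Theta\,dx\Big)\le\|v_t\|_\infty\Big(\alpha\int_\Omega\Theta\,dx+C_{\alpha,B}\|Z\|^2\Big).
\]
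With $\alpha=1$ and $\|v_t\|_\infty$ small, we get $Y'+cY\le0$. Also $Y(s)\le C_B$ by its definition.

In case (b), the same inequality holds with an extra term $C\|\xi_Z\|_\E^2$ on the right. Choosing $\alpha$ small gives $Y'\le C_vY$, and $Y(s)=0$.

In both cases $Y$ is the sum of a nonincreasing function and an absolutely continuous one. So Gronwall's inequality applies at every time.
\end{proof}

\begin{lemma}\label{aux}
There are $\delta,B,c>0$ with the following property. Let $(u,\en)$ be a complete trajectory with $\|Pu_t\|\le\delta$ on $[s,s']$. Then there is a regular solution $v$ on $[s,s']$ of
\begin{equation}\label{v}
v_{tt}+\gamma v_t+Av+g(v)+\kappa Pv=h+\kappa Pu
\end{equation}
such that
\begin{equation}\label{track}
\|\xi_v\|_{\E^1}+\|\xi_{v_t}\|_{\E^1}\le B,\qquad D(t)+\|\xi_u(t)-\xi_v(t)\|_\E^2\le Be^{-c(t-s)}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $w\in\HH^2$ solves $Aw+g(w)+\kappa Pw=f$. Testing with $w$ and $Aw$, and using $g'\ge-\kappa$ and \eqref{P}, we get
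\begin{equation}\label{ell}
\|w\|_{\HH^2}\lesssim\|f\| .
\end{equation}
The same estimates give existence for every $f\in L^2$ by Galerkin's method. Take $f=h+\kappa Pu(s)$, and let $v$ be the local strong solution of \eqref{v} with $\xi_v(s)=(w,0)$. Then $\theta=v_t$ solves
\[
\theta_{tt}+\gamma\theta_t+A\theta+g'(v)\theta+\kappa P\theta=\kappa Pu_t,\qquad\xi_\theta(s)=0 .
\]
Multiplication by $g'(v)$ is bounded on $\HH^1$ when $v\in\HH^2$. Hence $\xi_\theta$ is continuous in $\E^1$, so $v$ is regular.

As long as $\|\xi_\theta\|_{\E^1}\le\delta_1\le1$, equation \eqref{v} and estimate \eqref{ell} give $\|v\|_{\HH^2}\le C$. The form
\[
\|\nabla\theta\|^2+\langle g'(v)\theta,\theta\rangle+\kappa\|P\theta\|^2
\]
is then comparable to $\|\nabla\theta\|^2$, and $\|\partial_tg'(v)\|_\infty\le C\delta_1$. For small $\delta_1$, the multiplier $\theta_t+\eps\theta$ gives $\|\xi_\theta\|_\E\le C\delta$. Therefore $\kappa Pu_t-g'(v)\theta-\kappa P\theta$ is $O(\delta)$ in $\HH^1$. The linear damped semigroup decays exponentially on $\E^1$, so $\|\xi_\theta\|_{\E^1}\le C\delta$.

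If $C\delta<\delta_1$, these bounds persist on all of $[s,s']$ by continuity. For $\delta$ small, Lemma \ref{rel}(a) completes the proof.
\end{proof}

\begin{theorem}\label{back}
Let Assumption \ref{ass} hold. Every complete trajectory is a strong solution on $\R$ with $D\equiv0$. Moreover, $\|\xi_u(t)\|_{\E^1}\le B$ for all sufficiently negative $t$.
\end{theorem}
\begin{proof}
\textbf{Step 1.} By \eqref{ei} and Lemma \ref{diss}, $\int_\R\|u_t\|^2dt\le C$. By \eqref{ug} and the equation, $Pu_t$ is uniformly continuous, with a modulus independent of the trajectory. Hence there is $n_0$, also independent of the trajectory, such that
\begin{equation}\label{fast}
\{t:\|Pu_t(t)\|>\delta\}\ \text{ meets at most $n_0$ of the intervals }[j,j+1],\ j\in\mathbb Z .
\end{equation}

\textbf{Step 2.} Take any $T$ such that $\|Pu_t\|\le\delta$ on $(-\infty,T]$. Apply Lemma \ref{aux} on $[s,T]$ and let $s\to-\infty$. By \eqref{track}, $D(T)=0$ and $\xi_v(T)\to\xi_u(T)$ in $\E$. Passing to weak limits in \eqref{v} and in the first bound of \eqref{track}, we find
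\begin{equation}\label{T}
\|\xi_u(T)\|_{\E^1}\le B,\qquad\big(u_t,\ h-g(u)-Au-\gamma u_t\big)(T)\in\E^1 .
\end{equation}

\textbf{Step 3.} By Theorem \ref{global}, there is a strong solution $\tilde u$ on $[T,\infty)$ with data $\xi_u(T)$. Its time derivative solves a linear wave equation with potential $g'(\tilde u)$ and, by \eqref{T}, with data in $\E^1$. So $\tilde u$ is regular. Lemma \ref{rel}(b) gives $u=\tilde u$ and $D=0$ on $[T,\infty)$. Since $T$ may be taken arbitrarily negative, the theorem follows.
\end{proof}

\subsection{Asymptotic compactness}
On states of finite energy we use the metric
\[
\mathbf d(\xi_u,\xi_v)=\|\xi_u-\xi_v\|_\E+\|G(u)-G(v)\|_{L^1}.
\]

\begin{theorem}\label{main1}
Let Assumption \ref{ass} hold. Then $\A$ is the strong global attractor of \eqref{eq}. More precisely, $\A\subset\E^1$, the set $\A$ is compact for $\mathbf d$, and $S(t)\A=\A$ for $t\ge0$. For every $E_0$,
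\[
\lim_{t\to\infty}\ \sup\big\{\operatorname{dist}_{\mathbf d}(\xi_u(t),\A)+D(t)\big\}=0,
\]
where the supremum is over all weak solutions on $[0,\infty)$ with $\en(0)\le E_0$.
\end{theorem}
\begin{proof}
The inclusion and the invariance follow from Theorem \ref{back}. Let $(u_n,\en_n)$ be weak solutions with $\en_n(0)\le E_0$, and let $t_n\to\infty$. By Lemma \ref{closed}, a subsequence of their translates by $t_n$ converges to a complete trajectory $(u,\en)$. Its defect vanishes by Theorem \ref{back}. Hence
\[
E(\xi_{u_n}(t_n))+D_n(t_n)=\en_n(t_n)\longrightarrow\en(0)=E(\xi_u(0)).
\]
The term $\langle h,u_n(t_n)\rangle$ converges, $D_n\ge0$, and both $\|\xi_u\|_\E^2$ and $\int G(u)$ are weakly lower semicontinuous. So each of the last two quantities converges, and $D_n(t_n)\to0$.

It follows that $\xi_{u_n}(t_n)\to\xi_u(0)$ in $\E$. By Scheff\'e's lemma, $G(u_n(t_n))\to G(u(0))$ in $L^1$. This proves the attraction property. The same argument, applied to complete trajectories, shows that $\A$ is compact.
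\end{proof}

\subsection{Smoothness and finite-dimensionality}
\begin{theorem}\label{main2}
Let Assumption \ref{ass} hold. Then $\A$ is compact in $\E^1$ and has finite fractal dimension in $\E^1$.
\end{theorem}
\begin{proof}
\textbf{Step 1: $\A$ is bounded in $\E^1$.} Consider a complete trajectory. By \eqref{fast}, $\R$ is the union of at most $n_0$ unit intervals and at most $n_0+1$ intervals on which $\|Pu_t\|\le\delta$. Call the latter intervals slow. On the leftmost slow interval, $K\le B+2$ by \eqref{T}.

It therefore suffices to prove $K(t)\le\mathcal Q(K(s))$ on each of the other intervals, where $s$ is its left end. On a unit interval this follows from Theorem \ref{global}. On a slow interval, take $v$ from Lemma \ref{aux}, and use \eqref{growth} with $\alpha$ equal to the rate $c$ in \eqref{track}. By \eqref{bg},
\[
\|u(t)-v(t)\|_\infty^2\lesssim1+e^{-c(t-s)}\log K(t)\lesssim\log K(s).
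\]
Hence $\|g(u(t))\|_{\HH^1}\le\mathcal Q(K(s))$ throughout the interval, whatever its length. Exponential decay of the linear semigroup, applied to $u-A^{-1}h$, gives $K(t)\le\mathcal Q(K(s))$.

\textbf{Step 2: covering.} We use the standard quasi-stability argument; see \cite{chueshov}. Let $w=u_1-u_2$ be the difference of two trajectories on $\A$. By Step 1 and the embedding $H^1\subset L^4$, we have $\|g(u_1)-g(u_2)\|_{\HH^1}\lesssim\|w\|_{\HH^1}$. So $\|\xi_w(t)\|_\E\le e^{Ct}\|\xi_w(0)\|_\E$. By Duhamel's formula, for a large fixed $t^*$,
\[
\|\xi_w(t^*)\|_{\E^1}\le\tfrac14\|\xi_w(0)\|_{\E^1}+C_*\|\xi_w(0)\|_\E .
\]
The embedding $\E^1\subset\E$ is compact. So any subset of $\A$ with $\E^1$-diameter at most $r$ splits into $n_*$ parts of $\E$-diameter at most $r/(4C_*)$, where $n_*$ does not depend on $r$. The images of these parts under $S(t^*)$ have $\E^1$-diameter at most $r/2$.

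By invariance, $\A$ is covered by $n_*^j$ sets of $\E^1$-diameter at most $C2^{-j}$, for every $j$. It is closed in $\E^1$ by Theorem \ref{main1}. Hence it is compact in $\E^1$, and its fractal dimension is at most $\log_2n_*$.
\end{proof}

\section{Conclusion}
In a strictly convex planar domain, the Trudinger--Moser growth is not a threshold for the long-time dynamics of \eqref{eq}. Theorems \ref{global}, \ref{main1} and \ref{main2} apply in each of the following cases, for every $\gamma>0$, $h\in L^2(\Omega)$ and $a\in\R$.

\begin{example}
The critical nonlinearity $g(u)=ue^{u^2}-au$, with no restriction on the energy.
\end{example}

\begin{example}
The supercritical nonlinearities $g(u)=u(1+u^2)^{q/2-1}e^{(1+u^2)^{q/2}}-au$ with $q>2$. These are of the type for which ill-posedness in $H^1\times L^2$ is proved in \cite{imm2}.
\end{example}

\begin{example}
The functions $g(u)=\frac d{du}\exp(\exp(\cdots\exp(u^2)))-au$, with a tower of any height.
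\end{example}

\begin{remark}
Two questions remain open. The first is the uniqueness of weak solutions with general data of finite energy, which the argument neither uses nor proves. The second is the case of an arbitrary smooth domain. Strict convexity enters in an essential way only through Lemma \ref{disp}, and Sections 4 and 5 apply to any smooth bounded planar domain in which Theorem \ref{global} holds.
\end{remark}

\end{document}
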